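# From Expectation to Deviation: Bayesian Model Averaging with a Bootstrap Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oracle inequalities for model averaging are usually proved first in expectation, and their high-probability versions have needed a separate analysis for each kind of dictionary. We determine whether this second step is always possible. In Gaussian regression with fixed design it is. Given an arbitrary estimator, we construct a Bayesian model average whose loss is, with probability $1-\delta$, at most the risk of that estimator at noise variance $(1+\epsilon)\sigma^2$ plus $4\sigma^2(1+2/\epsilon)^2\log(1/\delta)$. The leading constant is one, the construction does not depend on $\delta$, and the order $\epsilon^{-2}$ is optimal. Hence, for every dictionary, the minimax expected regret at the slightly larger noise level is attained in deviation. With random design the answer is negative: there is a convex dictionary with minimax expected regret $O(\log n/n)$ on which every estimator has regret at least $n^{-7/8}$ with probability $0.99$. We show that a leave-one-out guarantee restores the conversion.

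## 1 Introduction

This paper asks whether a guarantee for model averaging that holds in expectation can always be made to hold with high probability. We observe
$$Y=\eta+\xi,\qquad \xi\sim N(0,\sigma^2I_n),$$
where $\sigma$ is known and $\eta\in\mathbb R^n$ is arbitrary. Given a dictionary $\mathcal H\subset\mathbb R^n$, finite or not, the *regret* of an estimator $\hat\eta$ is
$$\|\hat\eta-\eta\|^2-\inf_{f\in\mathcal H}\|f-\eta\|^2 .$$
Division by $n$ gives the mean squared error scale.

For a dictionary of $M$ vectors, exponential weights have expected regret $O(\sigma^2\log M)$ [LB06, DT08], but they are suboptimal in deviation [DRZ12]. The same gap appears with random design, for progressive mixtures [Aud07] and for exponential weights [HRW26]. It was closed by new procedures, notably the star algorithm [Aud07] and $Q$-aggregation [DRZ12, LR14]. Dai, Han, Yang and Zhang [DHYZ14] identified $Q$-aggregation with a Bayes estimator under an exponentiated loss, called BMAX, and extended it to continuous priors. Further deviation bounds cover affine estimators [DRXZ14, Bel18, Pen26], local complexities [MVZ23] and online-to-batch conversion [HZC23].

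These results have two limitations.

1. Each is tied to a particular complexity term, which for a continuous dictionary can be far above the minimax regret (Remark 1). To our knowledge it was not known whether the minimax expected regret of a general dictionary can be attained in deviation at all.
2. The generic remedy is to run an estimator on $\log(1/\delta)$ independent samples and then validate (see [Meh17]). This multiplies the noise variance by $\log(1/\delta)$. It also starts from Markov's inequality, which does not apply to the regret because the regret can be negative.

We resolve the question for both types of design. With fixed design, BMAX becomes a universal converter once its prior is generated by running the given estimator on perturbed copies of the data (Theorem 1). No linearity, smoothness or complexity condition is needed, and the price has the optimal order (Theorem 2). With random design no such converter exists, even at constant confidence (Theorem 3). There, a leave-one-out bound is a sufficient replacement for a bound in expectation (Theorem 4).

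Several ingredients are due to others. Splitting a Gaussian observation by adding and subtracting noise goes back to Nemirovski [Nem00]. Running an estimator on perturbed data is the idea behind bagging [Bre96]. Our analysis uses Borell's reverse hypercontractivity [Bor82], which Liu, van Handel and Verdú [LHV20] used to prove strong converses in information theory. Here it yields an estimator.

## 2 Notations

We write $\|\cdot\|$ for the Euclidean norm and $\mathcal K(\lambda,\pi)$ for the Kullback–Leibler divergence. Estimators are measurable and may be randomized. The symbols $\mathbb E_\tau,\mathbb P_\tau$ indicate that an estimator receives an input with law $N(\eta,\tau^2I_n)$, and
$$R_\tau(\hat f,\eta)=\mathbb E_\tau\|\hat f-\eta\|^2 .$$
Without a subscript the noise level is $\sigma$. For $\epsilon>0$ we put
$$\tau^2=(1+\epsilon)\sigma^2,\qquad \gamma=\frac{\epsilon}{2+\epsilon},\qquad \beta=\frac{4\sigma^2}{\gamma},\qquad \Gamma=\frac{\beta}{\gamma}=4\sigma^2\Big(1+\frac2\epsilon\Big)^2 .$$

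For $h\ge0$ and independent $Z,W\sim N(0,I_n)$, let $\|h\|_p=(\mathbb E\,h(Z)^p)^{1/p}$ and $\|h\|_0=\exp\mathbb E\log h(Z)$. Let $T_\rho h(z)=\mathbb E\,h(\rho z+\sqrt{1-\rho^2}\,W)$.

## 3 Bayesian Model Averaging with a Bootstrap Prior

For a probability measure $\pi$ on $\mathbb R^n$, an observation $U$ and a temperature $\beta$, the BMAX estimator of [DHYZ14], with their parameter $\nu=1/2$, is the minimizer $\psi(\pi,U)$ of
$$J(\psi)=\int\exp\Big(\frac{\tfrac12\|\psi-f\|^2-\|f-U\|^2}{\beta}\Big)\,d\pi(f).\tag{1}$$
The next lemma is the oracle inequality of [DRZ12, DHYZ14], written as an exponential moment bound. We include its proof for completeness.

**Lemma 1.** *If $U\sim N(\eta,\frac\beta4I_n)$ and $\pi$ is fixed, then*
$$\mathbb E\,e^{\|\psi(\pi,U)-\eta\|^2/\beta}\le\Big(\int e^{-\|f-\eta\|^2/\beta}\,d\pi(f)\Big)^{-1}.$$

Now let $(\hat f_j)$ be a jointly measurable family of estimators, with a prior $\pi$ on the index $j$. The family may consist of one estimator or of a continuum. The internal randomness of an estimator can be made part of $j$. Draw $W_0\sim N(0,I_n)$ and set
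$$Y_1=Y+\sigma\sqrt{\epsilon/2}\;W_0,\qquad Y_2=Y-\sigma\sqrt{2/\epsilon}\;W_0 .$$
These vectors are independent. They have mean $\eta$, and their coordinates have variances $(1+\epsilon/2)\sigma^2$ and $\beta/4$ respectively.

The *bootstrap prior* $\Pi$ is the conditional law, given $Y_1$, of
$$\hat f_j\big(Y_1+\sigma\sqrt{\epsilon/2}\;W\big),\qquad j\sim\pi,\quad W\sim N(0,I_n).\tag{2}$$
Our estimator is
$$\hat\psi=\psi(\Pi,Y_2).\tag{3}$$

The second perturbation, by $W$, is the essential step. When $Y_1$ falls in a region where the given estimator fails, $\Pi$ still puts some mass on good outputs. BMAX pays only for the logarithm of that mass, and the following result bounds the mass from below.

**Lemma 2** (Borell [Bor82]; see also [MOS13]). *Let $h\ge0$, $0\le p<1$, $q>0$ and $\rho^2\le(1-p)/(1+q)$. Then $\|T_\rho h\|_{-q}\ge\|h\|_p$.*

## 4 From Expectation to Deviation

**Theorem 1.** *For every family $(\hat f_j)$, prior $\pi$, $\epsilon>0$ and $\eta\in\mathbb R^n$, the estimator (3) satisfies the following.*

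*(a) Let $\Delta(\eta)=\inf_\lambda\big\{\int R_\tau(\hat f_j,\eta)\,d\lambda(j)+\beta\,\mathcal K(\lambda,\pi)\big\}$. Then $\mathbb E\,e^{\|\hat\psi-\eta\|^2/\Gamma}\le e^{\Delta(\eta)/\Gamma}$. In particular, for every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\|\hat\psi-\eta\|^2\le\Delta(\eta)+4\sigma^2\Big(1+\frac2\epsilon\Big)^2\log\frac1\delta .\tag{4}$$

*(b) Moreover,*
$$\mathbb E\,e^{\|\hat\psi-\eta\|^2/(3\Gamma)}\cdot\int\mathbb E_\tau\,e^{-\|\hat f_j-\eta\|^2/(3\Gamma)}\,d\pi(j)\le1 .\tag{5}$$

For a single estimator, $\Delta(\eta)=R_\tau(\hat f,\eta)$. Thus every oracle inequality in expectation, whatever its proof, yields one in deviation with the same leading constant. Only the noise variance in its remainder changes, by the factor $1+\epsilon$. If the $\hat f_j$ are constant vectors, letting $\epsilon\to\infty$ recovers the remainder $4\sigma^2(\mathcal K(\lambda,\pi)+\log(1/\delta))$ of [DHYZ14].

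Part (b) says that the lower tail of the input controls the upper tail of the output. Suppose $\hat f$ has loss at most $r$ with $\mathbb P_\tau$-probability $\alpha$, however small. Then the loss of $\hat\psi$ is at most $r+3\Gamma\log\frac1{\alpha\delta}$ with probability $1-\delta$, and at most $r+3\Gamma\log\frac1\alpha$ in expectation.

By convexity, the non-randomized estimator $\mathbb E[\hat\psi\mid Y]$ also satisfies (a) and (b).

The increase in the noise level cannot be avoided, and its trade-off with the remainder has the right order.

**Theorem 2.** *Fix $\epsilon\in(0,1]$ and put $\delta=e^{-3n\epsilon^2}$. For all large $n$ there are a finite set $\Theta\subset\mathbb R^n$ and an estimator $\hat f$ with $\max_{\eta\in\Theta}R_\tau(\hat f,\eta)\le\sigma^2$, such that every estimator $\psi$ satisfies*
$$\max_{\eta\in\Theta}\ \mathbb P\Big(\|\psi-\eta\|^2\ge\frac{\sigma^2}{48\,\epsilon^2}\log\frac1\delta\Big)\ge\delta .$$

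We now apply Theorem 1 to an arbitrary dictionary. Let $\emptyset\ne\mathcal H\subset\Theta\subset\mathbb R^n$. Let $\mathcal R(\sigma)$ be the minimax expected regret over $\eta\in\Theta$. Let $\mathcal Q_\delta(\sigma)$ be the infimum of all $r$ such that some estimator has regret at most $r$ with probability at least $1-\delta$, for every $\eta\in\Theta$. The choice $\Theta=\mathbb R^n$ is the model averaging problem, and $\Theta=\mathcal H$ is well-specified estimation.

**Corollary 1.** *For all $\mathcal H\subset\Theta$, $\epsilon>0$ and $\delta\in(0,1)$,*
$$\mathcal Q_\delta(\sigma)\le\mathcal R(\tau)+\Gamma\log\frac1\delta,\qquad \mathcal R(\sigma)\le\mathcal Q_\delta(\tau)+3\Gamma\log\frac1{1-\delta}.$$
*The first bound is approached by estimators that do not depend on $\delta$. If $\mathcal H$ and $\Theta$ are star-shaped about a common point, then with $\ell=\sigma^2\log\frac1{\delta(1-\delta)}$,*
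$$\big|\mathcal Q_\delta(\sigma)-\mathcal R(\sigma)\big|\le109\,\big(\mathcal R(\sigma)^{2/3}\ell^{1/3}+\ell\big).$$

Convex dictionaries, sparse linear combinations and low-rank matrices are all star-shaped. For such dictionaries the minimax regrets in expectation and in deviation agree, including the leading constant, whenever $\ell=o(\mathcal R)$.

**Remark 1.** Lemma 1 with a fixed prior does not give Corollary 1. Let $\mathcal H$ be the ball of radius $\sigma$ about the origin. The estimator $sY$ has expected regret at most $\sigma^2(s^2n+1/s)$, which is $2\sigma^2n^{1/3}$ for $s=n^{-1/3}$. Now take $\beta=4\sigma^2$ and let $\eta$ be uniform on the sphere of radius $t=\sigma\sqrt{2n}$. For every $f$, the average of $e^{-\|f-\eta\|^2/\beta}$ is at most $e^{-t^2/\beta}$. So for every fixed prior, the regret bound supplied by Lemma 1 is at least $t^2-(t-\sigma)^2\ge\sigma^2\sqrt n$ at some $\eta$.

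## 5 Algorithm

The bootstrap prior can be replaced by finitely many draws from it. The given estimator is then used only as a black box.

> **Algorithm 1 (Bootstrap BMAX).** *Input:* $Y$, $\sigma$, $\epsilon$, an estimator $\hat f$, an integer $B$.
> 1. Form $Y_1$ and $Y_2$.
> 2. Given $Y_1$, draw $f_1,\dots,f_B$ independently as in (2).
> 3. Return the minimizer of (1), with $U=Y_2$ and the uniform prior on $f_1,\dots,f_B$.

Step 3 is a smooth, strongly convex problem. The gradient method of [DHYZ14] solves it at a geometric rate.

**Proposition 1.** *Let $A\subset\mathbb R^n$ satisfy $\mathbb P_\tau(\hat f\in A)\ge\alpha$, and let $B=\lceil(\alpha\delta)^{-3/\gamma}\log(1/\delta)\rceil$. With probability at least $1-2\delta$, some $f_b$ lies in $A$. If $A=\{f:\|f-\eta\|^2\le r\}$, the output of Algorithm 1 has loss at most $r+\beta\log(B/\delta)$ with probability at least $1-3\delta$.*

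By Markov's inequality one may take $r=R_\tau(\hat f,\eta)+\sigma^2$ and $\alpha=\sigma^2/r$. For fixed $\epsilon$, the number of calls to $\hat f$ is then polynomial in $r/\sigma^2$ and $1/\delta$.

Since $A$ is arbitrary, the same draws handle other losses. Let $\Theta$ be convex and let $|\cdot|$ be any seminorm. Let $q_\delta$ be the infimum of all $r$ such that some estimator has $|\psi-\eta|\le r$ with probability at least $1-\delta$, for every $\eta\in\Theta$. Put
$$\omega(t)=\sup\{|\eta-\eta'|:\ \eta,\eta'\in\Theta,\ \|\eta-\eta'\|\le t\}.$$

**Corollary 2.** *For all $\delta\le1/4$, up to universal constants,*
$$q_\delta\asymp q_{1/4}+\omega\big(\sigma\sqrt{\log(1/\delta)}\big).$$

Two-point lower bounds therefore account for the whole dependence on $\delta$. This is classical for linear functionals [Don94], and related decompositions are derived for particular models in [MVS24].

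## 6 Random Design

Now let $z_i=(x_i,y_i)$ be i.i.d. from an unknown law $P$ on $\mathcal X\times[-1,1]$, and let $L(h)=\mathbb E(h(x)-y)^2$. A dictionary $\mathcal F$ is a set of functions with values in $[-1,1]$. The regret of $\psi$ is $L(\psi)-\inf_{f\in\mathcal F}L(f)$.

The known gaps between expectation and deviation concern particular estimators. Here the gap can belong to the problem itself.

**Theorem 3.** *For every integer $K\ge1$ there is a constant $C_K$ with the following property. For each $n\ge C_K$ there are a finite space $\mathcal X$ and a convex dictionary $\mathcal F$ such that:*

*(a) some estimator based on $n$ observations has expected regret at most $C_K\log n/n$ for every $P$;*

*(b) for every estimator based on $Kn$ observations, there is a $P$ under which its regret is at least $n^{-7/8}$ with probability at least $0.99$.*

In this example the covariates carry shares of a secret key, distributed by the scheme of [ISN87]. A lucky sample reveals the key and gives a large negative regret, which pays for all the unlucky samples. A distribution under which luck is too rare must put nearly all the relevant mass on few points, and those can be memorized. Covariates that encode the target were used for another purpose in [DS14].

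A stronger form of guarantee rules this out. Call a learner $\mathcal A$ *symmetric* if it ignores the order of its sample. Say it has *leave-one-out regret $r\ge0$ at size $m$* if
$$\frac1m\sum_{i=1}^m\Big[\big(\mathcal A(S^{-i})(x_i)-y_i\big)^2-\big(f(x_i)-y_i\big)^2\Big]\le r\tag{6}$$
for every $f\in\mathcal F$ and every sample $S$ of size $m$ with labels in $[-3,3]$. Here $S^{-i}$ omits the $i$th point.

Given $4N$ observations, let $g$ be the average of $\mathcal A(z_1,\dots,z_{t-1})$ over $N<t\le2N$, with each term clipped to $[-1,1]$. Construct $g'$ in the same way from the other $2N$ observations, with labels $2y_i-g(x_i)$ and clipping to $[-3,3]$.

**Theorem 4.** *Suppose $\mathcal A$ is symmetric and satisfies (6) for $N<m\le2N$. Then for every $P$ and $\delta\in(0,1)$, with probability at least $1-\delta$, the regret of $\frac34g+\frac14g'$ is at most $r+7200\log(4/\delta)/N$.*

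The forward and reverse martingale argument is from [ACSZ23], which treats realizable problems. It was extended to misspecified ones, with a term of order $\sqrt{\log(1/\delta)/N}$, in [DKY25]. The second stage, which gives the fast rate, follows the two-step greedy algorithm of [DRZ12] and the shifted losses of [HZC23].

## 7 Conclusion

In Gaussian regression with fixed design, deviation optimality follows from optimality in expectation at a slightly larger noise level, for every estimator and every dictionary. BMAX with a bootstrap prior performs the conversion. With random design the implication is false, but it holds for leave-one-out guarantees.

Some points remain open. The fixed-design construction needs Gaussian noise of known variance. The constants in Theorems 1 and 2 do not match. We do not know whether the exponents $2/3$ in Corollary 1 and $7/8$ in Theorem 3 are optimal.

## Appendix A: Proofs

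### A.1 Proof of Lemma 1

The exponent in (1) is a strictly concave quadratic in $f$. Hence $J$ is finite and smooth, and the Gibbs measures below have all moments. The function $\log J$ is strongly convex, so it has a unique minimizer $\psi$.

Put $\phi(f)=\frac12\|\psi-f\|^2-\|f-U\|^2$ and $d\hat\lambda=e^{\phi/\beta}d\pi/J(\psi)$. The equation $\nabla J(\psi)=0$ says that $\psi$ is the mean of $\hat\lambda$.

Let $d\lambda\propto e^{-\|f-\eta\|^2/\beta}d\pi$. Its mean $\bar f$ does not depend on $U$. Write $\zeta=U-\eta$ and $V=\int\|f-\psi\|^2d\hat\lambda$. Since $\mathcal K(\lambda,\hat\lambda)\ge0$,
$$\begin{aligned}\beta\mathcal K(\lambda,\pi)-\beta\mathcal K(\hat\lambda,\pi)&\ge\int\phi\,d\lambda-\int\phi\,d\hat\lambda\\&\ge\tfrac12\|\psi-\bar f\|^2+\tfrac12V+\|\psi-\eta\|^2-\int\|f-\eta\|^2d\lambda-2\langle\zeta,\psi-\bar f\rangle .\end{aligned}$$
Now $\|\psi-\bar f\|^2+V=\int\|f-\bar f\|^2d\hat\lambda$. With $\kappa(f)=2\langle\zeta,f-\bar f\rangle-\frac12\|f-\bar f\|^2$, we obtain
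$$\|\psi-\eta\|^2\le\Big[\int\|f-\eta\|^2d\lambda+\beta\mathcal K(\lambda,\pi)\Big]+\Big[\int\kappa\,d\hat\lambda-\beta\mathcal K(\hat\lambda,\pi)\Big].$$
The first bracket equals $-\beta\log\int e^{-\|f-\eta\|^2/\beta}d\pi$. By the Gibbs variational inequality, the second is at most $\beta\log\int e^{\kappa/\beta}d\pi$. Finally $\mathbb E\,e^{\kappa(f)/\beta}=1$ for every $f$, because $\zeta\sim N(0,\frac\beta4I_n)$. ∎

### A.2 Proof of Theorem 1

Write $Y_1=\eta+\sigma\sqrt{1+\epsilon/2}\,Z$ with $Z\sim N(0,I_n)$. The input in (2) equals $\eta+\tau(\rho Z+\sqrt{1-\rho^2}\,W)$, where
$$\rho^2=\frac{1+\epsilon/2}{1+\epsilon}=\frac1{1+\gamma}.$$
Define
$$h(z)=\int\exp\big(-\|\hat f_j(\eta+\tau z)-\eta\|^2/\beta\big)\,d\pi(j)\in(0,1].$$
Then $\int e^{-\|f-\eta\|^2/\beta}d\Pi(f)=T_\rho h(Z)$.

Since $Y_2$ is independent of $Y_1$, Lemma 1 applies conditionally on $Y_1$. Let $0<q\le1$ and $0\le p<1$ satisfy $\rho^2\le(1-p)/(1+q)$. Conditional Jensen's inequality and Lemma 2 give
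$$\mathbb E\,e^{q\|\hat\psi-\eta\|^2/\beta}\le\mathbb E\,\big(T_\rho h(Z)\big)^{-q}\le\|h\|_p^{-q}.\tag{7}$$

For (a), take $p=0$ and $q=\gamma$. For every $\lambda$,
$$-\beta\log h(z)\le\int\|\hat f_j(\eta+\tau z)-\eta\|^2d\lambda(j)+\beta\mathcal K(\lambda,\pi).$$
Hence $-\beta\,\mathbb E\log h(Z)\le\Delta(\eta)$, and the right side of (7) is at most $e^{\Delta(\eta)/\Gamma}$. Markov's inequality gives (4).

For (b), take $p=q=\gamma/3$. This is allowed because $1+\gamma/3\le(1-\gamma/3)(1+\gamma)$ when $\gamma\le1$. The right side of (7) is then $1/\mathbb E\,h(Z)^p$. By concavity of $u\mapsto u^p$, the quantity $\mathbb E\,h(Z)^p$ is at least the integral in (5). ∎

### A.3 Proof of Theorem 2

Take $\sigma=1$ and write $c(v)=\frac12\log(1+1/v)$. We use two results of Shannon [Sha59] on codewords of norm $\sqrt n$ in Gaussian noise of variance $v$.

- At a fixed rate below $c(v)$, independent uniform codewords have exponentially small average error under nearest-neighbour decoding.
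- At a fixed rate above $c(v)$, the average error of every code and decoder tends to one.

Let $M=\lceil e^{nc(1+2\epsilon)}\rceil$ and draw $2M$ uniform codewords. Two of them lie within distance $\sqrt n/2$ only if their cosine is at least $7/8$. This has probability at most $e^{-49n/128}$, and $49/128>\frac12\log2\ge c(1+2\epsilon)$.

By Markov's inequality we can therefore keep a set $\Theta$ of $M$ codewords with two properties. Their mutual distances exceed $\sqrt n/2$, and each has exponentially small error probability at variance $1+\epsilon$. Let $\hat f$ be the nearest point of $\Theta$. Its loss is at most $4n$, so its risk on $\Theta$ is at most $1$ for large $n$.

Given $\psi$, let $E$ be the event $\|\psi-\eta\|^2\ge n/16$. Outside $E$, the codeword nearest to $\psi$ is $\eta$. Let $\mathbb P'$ denote the law at variance $1+3\epsilon$. By Shannon's converse, $\mathbb P'(E)\ge1-o(1)$ for some $\eta\in\Theta$, with the $o(1)$ uniform in $\psi$. Data processing gives
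$$\mathbb P'(E)\log\frac1{\mathbb P(E)}\le\mathcal K(\mathbb P',\mathbb P)+\log2\le\frac94n\epsilon^2+\log 2 .$$
So $\mathbb P(E)\ge\delta$ for large $n$. Finally $n/16=\log(1/\delta)/(48\epsilon^2)$. ∎

### A.4 Proof of Corollary 1

For the first inequality, apply (4) to an estimator whose maximal expected regret at noise level $\tau$ is arbitrarily close to $\mathcal R(\tau)$. For the second, apply (5) and Jensen's inequality to an estimator that nearly attains $\mathcal Q_\delta(\tau)$.

Suppose the sets are star-shaped about $0$, and let $t=\sqrt{1+\epsilon}$. Then $\Theta\subset t\Theta$ and $\mathcal H\subset t\mathcal H$. So the regret of $y\mapsto t\psi(y/t)$ at $\eta$ and noise level $\tau$ is at most $t^2$ times the regret of $\psi$ at $\eta/t$ and noise level $\sigma$. This gives
$$\mathcal R(\tau)\le(1+\epsilon)\mathcal R(\sigma),\qquad\mathcal Q_\delta(\tau)\le(1+\epsilon)\mathcal Q_\delta(\sigma).$$
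Both $\mathcal R$ and $\mathcal Q_\delta$ are nonnegative, and $3\Gamma\le108\sigma^2/\epsilon^2$ for $\epsilon\le1$. Hence $|\mathcal Q_\delta-\mathcal R|\le\epsilon\mathcal R+108\ell/\epsilon^2$. Choose $\epsilon=\min\{1,(\ell/\mathcal R)^{1/3}\}$. ∎

### A.5 Proof of Proposition 1

Let $h(z)\in[0,1]$ be the probability that $\hat f(\eta+\tau z)\in A$. With $Z$ and $\rho$ as in A.2, we have $\Pi(A)=T_\rho h(Z)$. Lemma 2 with $p=q=\gamma/3$ gives
$$\mathbb E\,\Pi(A)^{-p}\le1/\mathbb E\,h(Z)^p\le1/\alpha .$$
Thus $\Pi(A)\ge(\alpha\delta)^{1/p}$ with probability at least $1-\delta$. In that case all $B$ draws miss $A$ with probability at most $e^{-B\Pi(A)}\le\delta$.

If some draw has loss at most $r$, the integral in Lemma 1 is at least $e^{-r/\beta}/B$. The draws are independent of $Y_2$, so Lemma 1 and Markov's inequality finish the proof. ∎

### A.6 Proof of Corollary 2

*Lower bound.* Clearly $q_\delta\ge q_{1/4}$. Two means at distance at most $\sigma\sqrt{\log(1/\delta)}$ cannot be tested with both errors at most $\delta$. Indeed $\Phi(-\frac12\sqrt{\log(1/\delta)})>\delta$ for $\delta\le1/4$, where $\Phi$ is the normal distribution function. Hence $q_\delta\ge\frac12\omega(\sigma\sqrt{\log(1/\delta)})$.

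*Upper bound.* We select among the draws by pairwise tests, in the manner of [Bir06]. Take $\epsilon=1$ and any $r>\sqrt2\,q_{1/4}$. By scaling as in A.4, some $\hat f$ has $\mathbb P_\tau(|\hat f-\eta|\le r)\ge3/4$ on $\Theta$.

Apply Proposition 1 with $\delta/3$ in place of $\delta$. With probability at least $1-2\delta/3$, one of the convex sets $\Theta_b=\{\eta'\in\Theta:|\eta'-f_b|\le r\}$ contains $\eta$. Discard the empty sets.

Put $t^2=24\sigma^2\log(3B/\delta)$. Any two sets at Euclidean distance at least $t$ are separated by a hyperplane with margin $t/2$ on each side. Declare as the winner of such a pair the set on the same side as $Y_2$. Output any $f_{b'}$ whose set never loses, or $0$ if there is none.

Since $Y_2$ has variance $3\sigma^2$, a given set containing $\eta$ wins all its tests with probability at least $1-\delta/3$. In that case $\Theta_{b'}$ is within distance $t$ of that set, and so $|f_{b'}-\eta|\le3r+\omega(t)$. Finally $t\le C\sigma\sqrt{\log(1/\delta)}$ for a universal $C\ge1$, and convexity of $\Theta$ gives $\omega(Cu)\le C\omega(u)$. ∎

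### A.7 Proof of Theorem 3

**Construction.** Put $N=Kn$, $M=\lceil N^{5/4}\rceil$ and $a=n^{-7/8}$. Let $V$ be a union of $M$ disjoint *blocks*, each of size $N$. Call $I\subset V$ *thin* if it has at most four elements in each block.

A *key* is a family $s=(s_I)$, indexed by the thin sets, with $s_I\in\{\pm1\}^V$. For $v\in V$ define
$$x_s(v)=\big(v,(s_I)_{I\not\ni v}\big),\qquad\chi_s(v)=\prod_Is_I(v).$$
Let $\mathcal X$ be the set of all points $x_s(v)$. Define $u_s(x)=\chi_s(v)$ if $x=x_s(v)$ for some $v$, and $u_s(x)=0$ otherwise. Let $\mathcal F$ be the convex hull of the functions $au_s$. We use two facts.

- **(F1)** The points $x_s(v)$ for five distinct $v$ in one block determine $s$. Indeed every thin set misses one of the five.
- **(F2)** If $s$ is uniform and $I$ is thin, then $\chi_s$ is uniform on $\{\pm1\}^V$ and independent of $(x_s(v))_{v\in I}$. Indeed none of these points contains $s_I$.

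Write $G(h)=L(0)-L(h)$ for the gain of $h$ over the zero function.

**Proof of (a).** From the first $n_1=\lflo\!\!\phantom{}or n/2\rfloor$ observations, form a list $\mathcal L$ of the following functions.

- The zero function.
- The function $h_0$ with $h_0(x)=n^{-1/2}y_i$ if $i\le n_1$ is the first index with $x_i=x$, and $h_0(x)=0$ if there is no such index.
- The functions $tu_s$, where $t\in\{1/n,2/n,\dots,1\}$ and $s$ is determined by five sample points as in (F1).

Then $|\mathcal L|\le n^6+2$, and all members are bounded by one. Apply the progressive mixture rule to $\mathcal L$ on the remaining observations. Its expected risk is at most $\min_{\mathcal L}L+8\log|\mathcal L|/(n-n_1+1)$ [Aud07].

Let $p(x)$ be the mass of $x$ and let $b(x)=\mathbb E[y\mid x]$. Let $s$ maximize $c=\sum_xp(x)u_s(x)b(x)$. Then $\sup_{\mathcal F}G\le2ac$, so it suffices to prove
$$\mathbb E\max_{\mathcal L}G\ge2ac-C_K/n.\tag{8}$$
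This is trivial if $c\le0$, so assume $c\in(0,1]$. In each block $j$, order the points $x_s(v)$ by decreasing mass. Let $H$ consist of the first four points of every block. Let $\mu_j$ be the mass of the remaining points of block $j$, and let $\mu=\sum_j\mu_j$.

*Case 1: $\mu\le n^{-1/8}$.* A point $x$ is observed with probability
$$o(x)=1-(1-p(x))^{n_1}\ge\frac{n_1p(x)}{1+n_1p(x)} .$$
With $\kappa=n^{-1/2}$ we have $\mathbb E\,G(h_0)\ge2\kappa\sum_xp\,o\,b^2-\kappa^2$. For points of positive mass, $2a|b|\le2\kappa ob^2+a^2/(2\kappa o)$, and $\sum_{x\in H}p/o\le1+4M/n_1$. Therefore
$$2ac\le2a\sum_{x\in H}p|b|+2a\mu\le\mathbb E\,G(h_0)+\kappa^2+\frac{a^2}{2\kappa}\Big(1+\frac{4M}{n_1}\Big)+2a\mu .$$
Each of the last three terms is $O_K(1/n)$, which gives (8).

*Case 2: $\mu>n^{-1/8}$.* Deal the ordered points of block $j$ cyclically into five groups. Each group has mass at least $\mu_j/5$. Take five disjoint parts of size $n_2=\lfloor n_1/5\rfloor$ from the first sample. Let $E_j$ be the event that part $i$ contains a point of group $i$ of block $j$, for all $i\le5$. Then
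$$\mathbb P(E_j)\ge\big(\min\{1,n_2\mu_j/5\}/2\big)^5 .$$
By Hölder's inequality,
$$\Lambda:=\sum_j\mathbb P(E_j)\ge\min\big\{2^{-5},\ (n_2/10)^5\mu^5/M^4\big\}.$$
The events that an i.i.d. sample hits two disjoint sets are negatively correlated. So $\mathbb P(E_j\cap E_k)\le\mathbb P(E_j)\mathbb P(E_k)$ for $j\ne k$. The second moment method then gives
$$\alpha:=\mathbb P\Big(\bigcup_jE_j\Big)\ge\frac{\Lambda}{1+\Lambda}\ge c_Kn^{-5/8}$$
for some $c_K>0$.

On this union the list contains $tu_s$ with $|t-c|\le1/n$, and $G(tu_s)\ge2tc-t^2\ge c^2-n^{-2}$. Elsewhere $\max_{\mathcal L}G\ge0$. Hence
$$2ac-\mathbb E\max_{\mathcal L}G\le2ac-\alpha c^2+n^{-2}\le a^2/\alpha+n^{-2}=O_K(n^{-9/8}).$$
This proves (8) and part (a).

**Proof of (b).** Draw $s$ uniformly. Let $P_s$ be the law of $(x_s(v),\chi_s(v))$ with $v$ uniform on $V$. Then $G(au_s)=2a-a^2$.

We may clip the estimator $\psi$ to $[-1,1]$, since this can only increase its gain. With $\psi_v=\psi(x_s(v))$,
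$$G(\psi)=\frac1{|V|}\sum_v\big(2\psi_v\chi_s(v)-\psi_v^2\big),$$
and each summand is at most one.

Let $T\subset V$ be the set of sampled indices, which is independent of $s$. The event $E$ that $T$ is thin fails with probability at most $\binom N5M^{-4}\le1/120$.

Call $v$ *exposed* if $v\in T$ or if its block contains at least four elements of $T$. The expected fraction of exposed indices is at most $N/|V|+\binom N4M^{-4}\le2/N$. Let
$$\Sigma=\frac1{|V|}\sum_{v\text{ not exposed}}\psi_v\chi_s(v).$$
Condition on the sampled indices and suppose $E$ holds. Let $v\ne v'$ be unexposed. If $T\cup\{v,v'\}$ is thin, then (F2) shows that $\psi_v\psi_{v'}\chi_s(v)\chi_s(v')$ has mean zero. Otherwise $v$ and $v'$ lie in one block that contains three elements of $T$. Consequently
$$\mathbb E[\Sigma^21_E]\le\frac1{|V|}+\frac1M\binom N3M^{-3}\le\frac2{N^2}.$$

It follows that $\mathbb E[G(\psi)_+1_E]\le2/N+2\sqrt2/N\le5/N$. So $G(\psi)<a/2$ with probability at least $1-\frac1{120}-10n^{-1/8}$, which is at least $0.99$ for large $n$. On this event the regret is at least $2a-a^2-a/2\ge a$. The bound holds on average over $s$, and hence for some $s$. ∎

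### A.8 Proof of Theorem 4

Fix $f\in\mathcal F$. In this proof, norms and inner products are those of $L^2(P)$.

**One stage.** Clipping to an interval that contains the labels preserves (6). Let $g_t$ be the clipped output on $z_1,\dots,z_{t-1}$. Put $k=1/3600$ and
$$D_t=(g_t(x_t)-y_t)^2-(f(x_t)-y_t)^2,\qquad U_t=(g_t(x_t)-f(x_t))^2,\qquad w_t=k\Big(D_t-\frac{U_t}{16}\Big).$$
All labels and predictions lie in $[-3,3]$, so $|D_t|\le12\sqrt{U_t}$ and $U_t\le36$. Thus $|w_t|\le15k\sqrt{U_t}\le1$ and $w_t^2\le kU_t/16$. We use the inequality $e^w\le1+w+w^2$ for $|w|\le1$ in both time directions.

Let $\mathcal G_t$ be generated by the unordered sample $\{z_1,\dots,z_t\}$ and by $z_{t+1},\dots,z_{2N}$. Exchangeability and (6) give $\mathbb E[D_t\mid\mathcal G_t]\le r$. Hence $\mathbb E[e^{w_t}\mid\mathcal G_t]\le e^{kr}$. The variables $w_{t+1},\dots,w_{2N}$ are $\mathcal G_t$-measurable. So with probability at least $1-\delta/4$,
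$$\sum_{N<t\le2N}w_t\le Nkr+\log(4/\delta).$$

Now put $\Psi(h)=L(h)-L(f)-\frac18\|h-f\|^2$. In the forward direction,
$$\mathbb E[e^{-w_t}\mid z_1,\dots,z_{t-1}]\le e^{-k\Psi(g_t)}.$$
So with probability at least $1-\delta/4$,
$$k\sum_{N<t\le2N}\Psi(g_t)\le\sum_{N<t\le2N}w_t+\log(4/\delta).$$
The function $\Psi$ is convex. Hence, with probability at least $1-\delta/2$, the average of the $g_t$ satisfies
$$\Psi\le r':=r+7200\log(4/\delta)/N .$$

**Two stages.** Write $u=g-f$, $v=g'-f$ and $\zeta=y-f(x)$. Given $g$, the second sample is i.i.d. with labels in $[-3,3]$, and its residual with respect to $f$ is $2\zeta-u$. Apply the one-stage bound to each sample. With probability at least $1-\delta$,
$$\tfrac78\|u\|^2-2\langle u,\zeta\rangle\le r',\qquad\tfrac78\|v\|^2-4\langle v,\zeta\rangle+2\langle u,v\rangle\le r'.$$
Multiply these inequalities by $\frac34$ and $\frac18$ and add them. This gives
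$$\begin{aligned}L\big(\tfrac34g+\tfrac14g'\big)-L(f)&=\big\|\tfrac34u+\tfrac14v\big\|^2-\tfrac32\langle u,\zeta\rangle-\tfrac12\langle v,\zeta\rangle\\&\le\tfrac78r'-\tfrac3{32}\|u\|^2+\tfrac18\langle u,v\rangle-\tfrac3{64}\|v\|^2 .\end{aligned}$$
The quadratic form is nonpositive because $(1/8)^2<4\cdot\frac3{32}\cdot\frac3{64}$. Letting $L(f)$ decrease to its infimum completes the proof. ∎

## References

- [ACSZ23] I. Aden-Ali, Y. Cherapanamjeri, A. Shetty, N. Zhivotovskiy. Optimal PAC bounds without uniform convergence. *FOCS*, 2023.
- [Aud07] J.-Y. Audibert. Progressive mixture rules are deviation suboptimal. *NIPS*, 2007.
- [Bel18] P. C. Bellec. Optimal bounds for aggregation of affine estimators. *Ann. Statist.* 46, 2018.
- [Bir06] L. Birgé. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* 42, 2006.
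- [Bor82] C. Borell. Positivity improving operators and hypercontractivity. *Math. Z.* 180, 1982.
- [Bre96] L. Breiman. Bagging predictors. *Machine Learning* 24, 1996.
- [DHYZ14] D. Dai, L. Han, T. Yang, T. Zhang. Bayesian model averaging with exponentiated least squares loss. arXiv:1408.1234.
- [DKY25] S. Dughmi, Y. Kalayci, G. York. Is transductive learning equivalent to PAC learning? *ALT*, 2025.
- [Don94] D. L. Donoho. Statistical estimation and optimal recovery. *Ann. Statist.* 22, 1994.
- [DRXZ14] D. Dai, P. Rigollet, L. Xia, T. Zhang. Aggregation of affine estimators. *Electron. J. Stat.* 8, 2014.
- [DRZ12] D. Dai, P. Rigollet, T. Zhang. Deviation optimal learning using greedy $Q$-aggregation. *Ann. Statist.* 40, 2012.
- [DS14] A. Daniely, S. Shalev-Shwartz. Optimal learners for multiclass problems. *COLT*, 2014.
- [DT08] A. Dalalyan, A. B. Tsybakov. Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. *Machine Learning* 72, 2008.
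- [HRW26] M. M. Høgsgaard, P. Rebeschini, T. Wegel. Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247.
- [HZC23] D. van der Hoeven, N. Zhivotovskiy, N. Cesa-Bianchi. High-probability risk bounds via sequential predictors. arXiv:2308.07588.
- [ISN87] M. Ito, A. Saito, T. Nishizeki. Secret sharing scheme realizing general access structure. *IEEE Globecom*, 1987.
- [LB06] G. Leung, A. R. Barron. Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* 52, 2006.
- [LHV20] J. Liu, R. van Handel, S. Verdú. Second-order converses via reverse hypercontractivity. *Math. Stat. Learn.* 2, 2020.
- [LR14] G. Lecué, P. Rigollet. Optimal learning with $Q$-aggregation. *Ann. Statist.* 42, 2014.
- [Meh17] N. A. Mehta. Fast rates with high probability in exp-concave statistical learning. *AISTATS*, 2017.
- [MOS13] E. Mossel, K. Oleszkiewicz, A. Sen. On reverse hypercontractivity. *Geom. Funct. Anal.* 23, 2013.
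- [MVS24] T. Ma, K. A. Verchand, R. J. Samworth. High-probability minimax lower bounds. arXiv:2406.13447.
- [MVZ23] J. Mourtada, T. Vaškevičius, N. Zhivotovskiy. Local risk bounds for statistical aggregation. *COLT*, 2023.
- [Nem00] A. Nemirovski. Topics in non-parametric statistics. *Lecture Notes in Math.* 1738, Springer, 2000.
- [Pen26] J. Peng. Optimal rates for aggregation of affine estimators. arXiv:2609.07166.
- [Sha59] C. E. Shannon. Probability of error for optimal codes in a Gaussian channel. *Bell System Tech. J.* 38, 1959.
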